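\documentclass[prl,onecolumn,a4paper]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{First Order Transitions in Self-Dual $\mathbb{Z}_2$ Higher Form Lattice Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\mathbb{Z}_2$ lattice gerbe theory is the case $n=3$ of Wegner's generalized Ising models $M_{d,n}$, which are self-dual for $d=2n$ in zero external field and for $d=2n-1$ in a field. Self-duality suggests where a transition should lie, but it does not show that the free energy is singular there or give the order of the transition. We settle both questions for all sufficiently large $n$. The model $M_{2n,n}$ has a first order transition exactly at $\beta=\frac12\ln(1+\sqrt2)$, with a jump in the energy per cell that tends to $2-\sqrt2$. The model $M_{2n-1,n}$ has a line of first order transitions lying exactly on $\tanh\beta=e^{-2h}$. More generally, $M_{d,n}$ has a first order transition for large $d$ whenever $n/d$ stays away from $0$ and $1$, located in zero field at $1+\tanh\beta=2^{n/d}+o(1)$. The estimates do not reach $n=3$.
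\end{abstract}

\maketitle

The simplest lattice theories with a higher form gauge symmetry are the models $M_{d,n}$ of Wegner \cite{wegner}, in which Ising spins sit on the $(n-1)$-dimensional cells of a $d$-dimensional hypercubic lattice. They include the Ising model ($n=1$), the $\mathbb{Z}_2$ gauge theory ($n=2$) and, as Johnston pointed out \cite{johnston}, the $\mathbb{Z}_2$ version of the lattice gerbe theory of \cite{lipstein} ($n=3$). Duality was used in \cite{johnston} to discuss the gerbe theory in various dimensions, and in particular to assign the critical coupling $\beta_{sd}=\frac12\ln(1+\sqrt2)$ to it in $6d$ and to every other model $M_{2n,n}$. That argument presumes a unique transition and, as noted there, leaves its order open.

Simulations find a first order transition at $\beta_{sd}$ in $M_{4,2}$ \cite{creutz}, and a first order segment on the self-dual line of the gauge-Higgs model, which is $M_{3,2}$ in a field \cite{fradkin,jong}. Proofs of a first order transition at the self-dual point are available for the $4d$ Potts gauge theory with a large number of states $q$ \cite{kotecky,laanait}. For odd prime $q$ and $d=2n$, Duncan and Schweinhart \cite{ds} showed that giant surfaces appear on the torus at the self-dual point, without determining the order of the transition. They have also treated $n=d-1$, where the dual is an ordinary spin model \cite{ds2}. For the $\mathbb{Z}_2$ models with general $n$ there are results at sufficiently high and low temperature, see for instance \cite{malacan}. We know of no proof that the free energy of $M_{2n,n}$ is singular at $\beta_{sd}$ for any $n\ge2$.

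In this paper we prove that both self-dual families have first order transitions, exactly at self-dual couplings, once $n$ is large. The couplings at these transitions stay of order one as the dimension grows, so this is not the usual mean field limit.

We take a periodic lattice of side $L$ and call its $(n-1)$-dimensional cells \emph{faces} and its $n$-dimensional cells simply \emph{cells}. The set $F$ of faces has $N_s=\binom{d}{n-1}L^d$ elements and the set $B$ of cells has $N=\binom dnL^d$. With a spin $\sigma_f=\pm1$ on each face,
\begin{equation}
Z_{d,n}(\beta,h)=\sum_\sigma\exp\Big(\beta\sum_{c\in B}U_c+h\sum_{f\in F}\sigma_f\Big),
\qquad U_c=\prod_{f\in\partial c}\sigma_f\,.
\end{equation}
The free energy $\lim_{L\to\infty}N^{-1}\ln Z_{d,n}$ is convex. For given $h$ it is therefore differentiable at all but countably many $\beta$. We call the points of differentiability \emph{regular}, and at these the derivative is $u=\lim_L\langle U_c\rangle$. It is convenient to use the variables
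\begin{equation}
a=\log_2(1+\tanh\beta),\qquad b=\log_2(1+\tanh h),\qquad
a_*=\min\Big\{\frac nd,\ \frac{(1-b)\,n}{d-n+1}\Big\}
\end{equation}
and to define $y$ and $y'$ by
\begin{equation}
\langle U_c\rangle=\tanh\beta+(1-\tanh\beta)\,y,\qquad
\langle\sigma_f\rangle=\tanh h+(1-\tanh h)\,y'.
\label{ydef}
\end{equation}

\medskip\noindent
\textbf{Theorem.} {\itshape Let $0<\alpha,\eta<1/4$. There is a $d_0(\alpha,\eta)$ such that, if $d\ge d_0$, $\alpha\le n/d\le1-\alpha$ and $h\in\{0\}\cup[\alpha,1/\alpha]$, then there is a coupling $\beta_c$ with the following properties.

(i) At regular $\beta$, $\lim_Ly\le\eta$ if $\beta<\beta_c$ and $\lim_Ly\ge1-\eta$ if $\beta>\beta_c$. In particular $u$ jumps at $\beta_c$ by at least $(1-2\eta)(1-\tanh\beta_c)$.

(ii) $|\log_2(1+\tanh\beta_c)-a_*|\le\eta$.

(iii) If $d=2n$ and $h=0$, then $\beta_c=\beta_{sd}$. If $d=2n-1$ and $h\ge\beta_{sd}+\alpha$, then $\tanh\beta_c=e^{-2h}$.}
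\medskip

In a random cluster representation $y$ is the density of a set of ``ordered'' cells. We first show, using an entropy inequality, that neighbouring cells are almost always ordered or disordered together. An infrared bound then shows that at a regular coupling this is possible only if $y$ is close to $0$ or $1$, so $y$ has to jump. Excluding intermediate values with the help of an infrared bound is the strategy of Biskup and Chayes \cite{biskup}, who combined it with mean field theory.

Choose $\alpha'>0$, depending only on $\alpha$, so that always $2\alpha'\le a_*\le1-2\alpha'$. We may decrease $\eta$, so assume $\eta<\alpha'$. Until the last step we keep $\alpha'\le a\le1-\alpha'$. A quantity is $o(1)$ if the $\limsup$ of its modulus as $L\to\infty$ tends to zero as $d\to\infty$, uniformly in the allowed $n,a,h$, and $o(N)$ means $N\,o(1)$. The constants in $O(N/L)$ may depend on $d$. Distances between faces or cells are measured between their centres in the maximum norm.

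The representation we need is the plaquette random cluster model \cite{es,hiraoka,ds}, extended to a field as in \cite{eldridge}. Let $E$ be the set of \emph{terms} of the Hamiltonian, so that $E=B$ if $h=0$ and $E=B\cup F$ otherwise. A term $e$ has a coupling $J_e$, equal to $\beta$ or $h$, and is a product $U_e$ of spins. Let $v_e\in\mathbb{Z}_2^F$ be the indicator vector of these spins, and put
\begin{equation}
t_e=\tanh J_e,\qquad\lambda_e=\log_2(1+t_e),\qquad p_e=\frac{2t_e}{1+t_e}\,.
\end{equation}
Then $0<t_e<\lambda_e<p_e<1$, and all four gaps are bounded below in terms of $\alpha$. We write $t,p$ for the values on cells. For $T\subset E$ let $r(T)$ be the rank of the vectors $v_e$, $e\in T$, and let $\kappa(T)=|T|-r(T)$ be their nullity.

Write each Boltzmann factor as $\cosh J_e\,[(1-t_e)+t_e(1+U_e)]$ and let $\omega$ be the set of terms for which the second summand is chosen, with indicators $\omega_e$. Summing over the spins gives
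\begin{equation}
Z_{d,n}=2^{N_s+W}\prod_e\cosh J_e,\qquad
2^W=\sum_{\omega\subset E}2^{\kappa(\omega)}\prod_{e\in\omega}t_e\prod_{e\notin\omega}(1-t_e).
\label{fk}
\end{equation}
We give $\omega$ the probability proportional to its weight in this sum. Let $Y_e=1$ if $v_e$ lies in the span of the vectors of $\omega\setminus\{e\}$, and $Y_e=0$ otherwise. The ordered set is $\cY=\{e:Y_e=1\}$. From equ.~(\ref{fk}),
\begin{equation}
\Prob(\omega_e=1\mid\omega_{e'},\,e'\ne e)=t_e+(p_e-t_e)Y_e\,.
\label{cond}
\end{equation}
Given the spins, on the other hand, the $\omega_e$ are independent with means $p_e(1+U_e)/2$. Comparing the two expressions for $\E\,\omega_e$ identifies the quantities in equ.~(\ref{ydef}) as $y=\E Y_c$ and $y'=\E Y_f$, with $y'=0$ when $h=0$. The right side of equ.~(\ref{cond}) increases with $\omega$ and with the couplings, so by Holley's inequality \cite{holley} $y$ and $y'$ are non-decreasing in $\beta$ and $h$.

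We begin with a lower bound on ranks, which plays the role of a surface tension. Let $T\subset E$ be a random set whose law has the symmetries of the lattice, with density $y_T$ on cells and $y'_T$ on faces. Let $\delta_T=\Prob(c\in T,\,c'\notin T)$, where $c,c'$ are perpendicular cells with a common face. All such pairs are equivalent by symmetry. We claim that
\begin{equation}
\E\,r(T)\ge y_T\frac ndN+y'_T\Big(N_s-\frac ndN\Big)+\alpha^2\delta_TN-O(N/L).
\label{rank}
\end{equation}
Label a cell or face $(x,I)$ by its top corner $x$ and its set of directions $I$. For each $x\in\{1,\dots,L-1\}^d$ select three kinds of elements of $T$:
\begin{enumerate}
\item the cells $(x,I)$ with $1\in I$;
\item the cells $(x,J\cup\{2\})$ with $1,2\notin J$ for which $(x,J\cup\{1\})\notin T$;
\item the faces $(x,J)$ with $1\in J$.
\end{enumerate}
Suppose that some of the selected vectors sum to zero, and take a top corner $x$ occurring among them with the largest coordinate sum. The faces $(x,J)$ then receive contributions only from terms with top corner $x$. If $1,2\notin J$, the only candidates are $(x,J\cup\{1\})$ and $(x,J\cup\{2\})$, and at most one of these was selected. This excludes the second kind at $x$. Any face $(x,J)$ with $1\notin J$ can now come only from $(x,J\cup\{1\})$, which excludes the first kind. The third kind are distinct unit vectors, so we have a contradiction and the selected vectors are independent. Their mean number at each $x$ is
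\[
\binom{d-1}{n-1}y_T+\binom{d-2}{n-1}\delta_T+\binom{d-1}{n-2}y'_T\,.
\]
Since $\binom{d-2}{n-1}\ge\alpha^2\binom dn$, this proves equ.~(\ref{rank}).

The cells that extend in direction $1$, together with those in the slice $x_1=0$, span the vectors of all cells, because the $v_c$ around any $(n+1)$-dimensional cube sum to zero. With equ.~(\ref{rank}) this gives $r(B)=nN/d+O(N/L)$. Now define
\begin{gather}
\Phi(T)=\sum_{e\in T}\lambda_e-r(T),\qquad
\Phi_1=\Big(a-\frac nd\Big)N,\qquad\Phi_2=aN-(1-b)N_s,\\
\Phi_*=\max\{0,\Phi_1,\Phi_2\}=N\max\{0,a-a_*\}.
\end{gather}
Inserting $\kappa(\omega)\ge|\omega\cap T|-r(T)$ in equ.~(\ref{fk}) shows that $W\ge\Phi(T)$ for every $T$. Taking $T=\emptyset,B,E$, and noting that $\Phi_2\le\Phi_1$ if $h=0$, we obtain
\begin{equation}
W\ge\Phi_*-o(N).
\label{lower}
\end{equation}

A matching upper bound will come from independent percolation. For $x\in[0,1]^E$ let $K(x)$ be the mean nullity of a set containing each term $e$ independently with probability $x_e$. We claim that
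\begin{equation}
K(\lambda)\le\Phi_*+o(N).
\label{bern}
\end{equation}
The argument follows the one used for Reed-Muller codes in \cite{kudekar}. It rests on the influence inequality \cite{influence}: if an increasing event depends on finitely many independent binary variables, has probability $P$, and $I_j$ is the probability that the $j$th variable is pivotal, then
\begin{equation}
\sum_jI_j\ge c_0P(1-P)\ln\frac1{2\max_jI_j}
\label{kkl}
\end{equation}
with a universal constant $c_0>0$.

On the infinite lattice let $\xi_s$ contain each term independently with probability $s\lambda_e$, where $0<s\le1$. Let $A_{e,\ell}$ be the event that $v_e$ is spanned by the other terms of $\xi_s$ within distance $\ell$ of $e$, and let $A_e=\bigcup_\ell A_{e,\ell}$. These events are invariant under signed permutations, about the centre of $e$, of the directions along $e$ and of those transverse to it. Every other term has an orbit of at least $M=\min\{n-1,d-n\}$ elements, so $\max I_j\le M^{-1}\sum I_j$. Either $\sum I_j\ge\frac12\sqrt M$, or the logarithm in equ.~(\ref{kkl}) is at least $\frac12\ln M$. In both cases $P=\Prob(A_{e,\ell})$ obeys
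\[
\frac{dP}{ds}=\sum_j\lambda_jI_j\ge c_1(\alpha)\,P(1-P)\ln M .
\]
Fix $\varepsilon>0$. Integrating this inequality shows that, for large $d$, either $\Prob(A_e)\le\varepsilon$ at $s=1-\varepsilon$, or $\Prob(A_{e,\ell})\ge1-\varepsilon$ at $s=1$ for some $\ell$. The same alternative holds if the faces are left out of $\xi_s$.

Apply it first to a cell, with the faces left out. In the first case restrict to the box $[0,L-1]^d$, which embeds in the torus and misses $O(N/L)$ terms. The cells of $\xi_{1-\varepsilon}$ for which $A_c$ fails have independent vectors, and their mean number is at least $(1-\varepsilon)^2aN-O(N/L)$. In the second case, on a large torus, on average at most $\varepsilon N$ cells lie outside the span of $\xi_1\cap B$, whose mean rank is therefore at least $r(B)-\varepsilon N$. As $\varepsilon$ is arbitrary, on the torus
\[
\E\,r(\xi_1\cap B)\ge\min\{a,n/d\}\,N-o(N).
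\]
If $h>0$, apply the alternative again to a face, with all terms present. In the first case each face of $\xi_{1-\varepsilon}$ for which $A_f$ fails adds one to the rank of $\xi_{1-\varepsilon}\cap B$, and the mean of that rank is within $\varepsilon N$ of $\E\,r(\xi_1\cap B)$. In the second case $\E\,r(\xi_1)\ge(1-\varepsilon)N_s$. Hence
\[
\E\,r(\xi_1)\ge\min\Big\{aN+bN_s,\ \frac ndN+bN_s,\ N_s\Big\}-o(N).
\]
Subtracting the rank from $\E|\xi_1|=aN+bN_s$ gives equ.~(\ref{bern}).

To connect $W$ with $K(\lambda)$, list the terms in any order and let $\pi_e$ be the conditional probability that $\omega_e=1$ given the earlier terms. Write $D(\pi\|t)=\pi\log_2\frac\pi t+(1-\pi)\log_2\frac{1-\pi}{1-t}$. The chain rule for relative entropy turns equ.~(\ref{fk}) into
\begin{equation}
W=\E\,\kappa(\omega)-\sum_e\E\,D(\pi_e\|t_e).
\label{chain}
\end{equation}
Generate $\omega$ and $\xi_1$ together, by comparing one uniform random number for each term with both $\pi_e$ and $\lambda_e$. Adding a term raises the nullity by $0$ or $1$, so $\kappa(\omega)\le\kappa(\xi_1)+|\omega\setminus\xi_1|$ and
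\[
\E\,\kappa(\omega)\le K(\lambda)+\sum_e\E\max\{0,\pi_e-\lambda_e\}.
\]
The definitions of $\lambda_e$ and $p_e$ give the identity $D(\pi\|t_e)-D(\pi\|p_e)=\pi-\lambda_e$. It follows that
\begin{equation}
\sum_e\E\min\{D(\pi_e\|t_e),\,D(\pi_e\|p_e)\}\le K(\lambda)-W.
\label{entropy}
\end{equation}
The consequence $W\le K(\lambda)$ is an inequality of Samorodnitsky for linear codes \cite{sam}, but we shall need the remainder on the left. By equs.~(\ref{lower}) and (\ref{bern}), both $W$ and $K(\lambda)$ equal $\Phi_*+o(N)$, so that remainder is $o(N)$.

We use this to show that the ordered set nearly maximizes $\Phi$,
\begin{equation}
\E\,\Phi(\cY)\ge\Phi_*-o(N).
\label{stable}
\end{equation}
The first step is to predict $\cY$ from a small random sample of $\omega$, a device familiar from \cite{montanari}. Order the terms by independent uniform times in $[0,1]$. Given the times, let $y_e(s)$ be the conditional mean of $Y_e$ when $\omega$ is known on the terms other than $e$ with time less than $s$. By equ.~(\ref{cond}), a term with time $s$ has $\pi_e=t_e+(p_e-t_e)y_e(s)$. Average equ.~(\ref{entropy}) over the times. Pinsker's inequality, $D(\pi\|t)\ge2(\pi-t)^2$, and the Cauchy-Schwarz inequality give
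\[
\int_0^1\sum_e\E\min\{y_e(s),1-y_e(s)\}\,ds=\varepsilon N,\qquad\varepsilon=o(1).
\]
The integrand is non-increasing, since $y_e(s)$ is a martingale and the minimum is concave. It is thus at most $\sqrt\varepsilon N$ at $s=\sqrt\varepsilon$, by which time $\sqrt\varepsilon|E|$ terms have been revealed on average. Some choice of the times therefore yields a fixed set $S$ with $|S|=o(N)$ for which the predictor
\[
T=\{e\notin S:\ \E[Y_e\mid\omega\cap S]>1/2\}
\]
satisfies $\E|T\triangle\cY|=o(N)$.

Now list $S$ first, and set $\rho_e=p_e$ on $T$ and $\rho_e=t_e$ off $T$. For $e\notin S$, $\rho_e$ is determined by the earlier terms, so $\E|\pi_e-\rho_e|\le\Prob(e\in T\triangle\cY)$. Hence $\sum_e\E|\pi_e-\rho_e|=o(N)$. Using common uniform numbers off $S$ and fresh ones on $S$, we can couple $\omega$ to a set which, given $T$, has independent entries with probabilities $\rho_e$, and which differs from $\omega$ in $o(N)$ places on average. The function $D(\,\cdot\,\|t_e)$ is Lipschitz on $[t_e,p_e]$ and $D(p_e\|t_e)=p_e-\lambda_e$, so equ.~(\ref{chain}) becomes
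\[
W=\E\Big[K(\rho)-\sum_{e\in T}(p_e-\lambda_e)\Big]+o(N).
\]
In other words $\E\,g(\rho)=o(N)$, where for given $T$
\[
g(x)=K(\lambda)+\sum_{e\in T}(x_e-\lambda_e)-K(x).
\]

The function $K$ is affine in each variable and its first derivatives lie in $[0,1]$. Its mixed second derivatives are non-negative, because rank is submodular. Thus $g$ vanishes at $\lambda$, increases with $x_e$ on $T$ and decreases with $x_e$ off $T$. For $\theta,\theta'\in[0,1]$ let $\tilde g(\theta,\theta')$ be its value at $x_e=\lambda_e+\theta(1-\lambda_e)$ on $T$ and $x_e=(1-\theta')\lambda_e$ off $T$. Then $\tilde g$ is non-negative and concave in each argument separately. For a small $\theta_0>0$, depending only on $\alpha$, monotonicity and concavity give
\[
g(\rho)\ge\tilde g(\theta_0,\theta_0)\ge\theta_0^2\,\tilde g(1,1)=\theta_0^2\,[K(\lambda)-\Phi(T)].
\]
So $\E\,\Phi(T)\ge\Phi_*-o(N)$. Adding or removing a term changes $\Phi$ by at most one, and equ.~(\ref{stable}) follows.

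We can now read off the local structure of $\cY$. The vectors of faces are independent, so $r(\cY)\ge|\cY\cap F|$ and $\E\,\Phi(\cY)\le y'\Phi_2+a(y-y')N$. By equ.~(\ref{stable}) this forces $y'\le y+o(1)$. Next, equ.~(\ref{rank}) with $\delta=\delta_\cY$ gives $\E\,\Phi(\cY)\le(y-y')\Phi_1+y'\Phi_2-\alpha^2\delta N+o(N)$. Using equ.~(\ref{stable}) again,
\[
(1-y)\Phi_*+(y-y')(\Phi_*-\Phi_1)+y'(\Phi_*-\Phi_2)+\alpha^2\delta N\le o(N).
\]
Each of the four terms on the left is non-negative up to $o(N)$, so each is $o(N)$. We conclude that $\delta=o(1)$ and that
\begin{equation}
\begin{aligned}
y&=o(1)&&\text{if }a\le a_*-\eta,\\
y&=1-o(1)&&\text{if }a\ge a_*+\eta,\\
y&=y'+o(1)&&\text{if }a\le n/d-\eta.
\end{aligned}
\label{cases}
\end{equation}

The smallness of $\delta$ gives a lower bound on energy correlations. Fix a cell $c$, let $\nu=d-n$, and let $x\in(\mathbb{Z}/L\mathbb{Z})^\nu$ range over the translations transverse to $c$. Define
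\[
G(x)=\langle U_cU_{c+x}\rangle-\langle U_c\rangle^2,\qquad\hat G(k)=\sum_xe^{ik\cdot x}G(x)\ge0 .
\]
Two cells one transverse step apart are opposite sides of an $(n+1)$-dimensional cube. Any other side of that cube is perpendicular to both and shares a face with each. Hence $\Prob(Y_c\ne Y_{c+x})\le4\delta|x|_1$. For $c'=c+x\ne c$ we use equ.~(\ref{cond}) at $c$, replace $Y_c$ by $Y_{c'}$, and use it again at $c'$:
\[
\E\,\omega_c\omega_{c'}=\E\,[t+(p-t)Y_c]\,\omega_{c'}\ge\E\,[t+(p-t)Y_{c'}]^2-4\delta|x|_1 .
\]
The covariance of $\omega_c$ and $\omega_{c'}$ is $p^2G(x)/4$, and $2(p-t)/p=1-t$. Therefore
\begin{equation}
G(x)\ge(1-t)^2\,y(1-y)-16p^{-2}\delta\,|x|_1 .
\label{Glower}
\end{equation}
This also holds at $x=0$, since $G(0)\ge1-\langle U_c\rangle=(1-t)(1-y)$.

In the opposite direction we have an infrared bound. For every transverse direction $j$,
\begin{equation}
4\sin^2(k_j/2)\,\hat G(k)\le\Lambda^{2n},\qquad\Lambda=\frac{3+\tau^2}{1-\tau^2},\qquad\tau=e^{-2\beta}.
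\label{ir}
\end{equation}
Bounds of this form go back to \cite{fss}. We obtain this one from the spectral representation of the transfer matrix and a commutator sum rule, in the spirit of \cite{dls,sokal}. By continuity at fixed $L$ we may assume $h>0$, and we take $k_j\ne0$.

Regard direction $j$ as time, and let $X_f$ flip the spin on a face $f$ of a time slice. Summing over the spins on faces that extend in time gives $Z_{d,n}\propto\Tr\sT^L$ with
\[
\sT=\sD^{1/2}\sP\sQ\,\sD^{1/2},\qquad\sP=\prod_f(1+\tau X_f),\qquad
\sQ=\prod_w\Big(1+e^{-2h}\prod_{f:\,w\in\partial f}X_f\Big).
\]
Here $\sD$ is the diagonal matrix of Boltzmann weights within the slice and $w$ runs over its $(n-2)$-dimensional cubes. The matrices $\sD,\sP,\sQ$ are positive definite with non-negative entries. The matrix $\sQ$ commutes with $\sP$ and, being built from gauge transformations, with each $U_c$ in the slice. In particular $\sT$ has positive eigenvalues $\mu_i$.

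Let $O=\sum_{x:\,x_j=0}e^{ik\cdot x}U_{c+x}$. Then
\[
L^{\nu-1}\hat G(k)\Tr\sT^L=\sum_{s=0}^{L-1}e^{ik_js}\Tr(O^\dagger\sT^sO\,\sT^{L-s}).
\]
As $O$ commutes with $O^\dagger$, the $s=0$ term may be replaced by the average of the terms $s=0$ and $s=L$. Summing the geometric series in the eigenbasis of $\sT$ and taking the real part gives
\[
L^{\nu-1}\hat G(k)\Tr\sT^L=\frac12\sum_{i,l}|O_{il}|^2\,
\frac{(\mu_l^L-\mu_i^L)(\mu_l^2-\mu_i^2)}{(\mu_l-\mu_i)^2+4\mu_i\mu_l\sin^2(k_j/2)}\,.
\]
The numerators are non-negative, so dropping $(\mu_l-\mu_i)^2$ from the denominators yields
\begin{equation}
8\sin^2(k_j/2)\,L^{\nu-1}\hat G(k)\Tr\sT^L\le
\Tr\big(\sT^L\,[O^\dagger,\ \sT^{-1}O\sT-\sT O\sT^{-1}]\big).
\label{sumrule}
\end{equation}
Now $\sT^{\pm1}U_c\sT^{\mp1}=\sD^{\pm1/2}\sP^{\pm1}U_c\sP^{\mp1}\sD^{\mp1/2}$, and $\sP^{\pm1}U_c\sP^{\mp1}$ acts only on the faces of $c$. Distinct transverse translates of $c$ share no face, so only the $L^{\nu-1}$ diagonal terms of the commutator survive. Each contributes
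\[
2\Tr(\sT^{L+1}U_c\sT^{-1}U_c)-2\Tr(\sT^{L-1}U_c\sT U_c).
\]
The second trace is non-negative. For the first, write
\[
\sT U_c\sT^{-1}U_c\sT=\sD^{1/2}(\sP U_c\sP^{-1}U_c\sP)\,\sQ\,\sD^{1/2}.
\]
The matrix in brackets is $\sP$ with the factor $1+\tau X_f$ replaced, on the $2n$ faces of $c$, by
\[
\frac{(1+\tau X_f)^3}{1-\tau^2}=\frac{(1+3\tau^2)+(3+\tau^2)\,\tau X_f}{1-\tau^2}\,.
\]
Its entries lie between zero and $\Lambda^{2n}$ times those of $\sP$. All the other matrices have non-negative entries, so the first trace is at most $\Lambda^{2n}\Tr\sT^L$. Inserting this in equ.~(\ref{sumrule}) proves equ.~(\ref{ir}).

The mode $k=0$ is controlled by regularity. Let $u_\ell$ be the expectation of $U_c$ when all spins further than $\ell$ from $c$ are frozen to $+1$. By the Griffiths inequalities \cite{fv}, freezing spins to $+1$ increases the expectation of any product of spins. So $u_\ell$ decreases to a limit $u_\infty\ge0$, and every cell has expectation at least $u_\infty$ in any box with plus boundary conditions. Such boxes have the same limiting free energy as the torus, whence $u\ge u_\infty$ at regular $\beta$. Freezing spins also shows that $\langle U_cU_{c'}\rangle\le u_\ell^2$ on a large torus for cells more than $2\ell+2$ apart. Thus $\limsup_LL^{-\nu}\hat G(0)\le u_\ell^2-u^2$ for every $\ell$, and $L^{-\nu}\hat G(0)\to0$ at regular $\beta$.

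The constant in equ.~(\ref{ir}) grows exponentially with the dimension, but the volume of the long wavelength modes can be made to shrink faster. Let $\psi(k)=\nu^{-1}\sum_j\sin^2(k_j/2)$. Let $x_m$ be the position after $m$ steps of a random walk on the transverse lattice which stays put with probability $1/2$ and otherwise moves to a uniformly chosen neighbour. Then
\[
\E\,G(x_m)=L^{-\nu}\sum_k[1-\psi(k)]^m\,\hat G(k).
\]
For $0<\gamma<1$, the modes with $\psi\ge\gamma$ contribute at most $(1-\gamma)^m$, because $G(0)\le1$. On $[-\pi,\pi]^\nu$ we have $\psi\ge|k|^2/(\pi^2\nu)$, and the unit ball has volume at most $(2\pi e/\nu)^{\nu/2}$. By equ.~(\ref{ir}), for $\nu\ge3$ the modes with $0<\psi<\gamma$ contribute in the limit $L\to\infty$ at most
\[
\Lambda^{2n}\int_{|k|^2<\pi^2\nu\gamma}\frac{\pi^2\nu}{|k|^2}\,\frac{d^\nu k}{(2\pi)^\nu}
\le\frac{3\Lambda^{2n}}\gamma\Big(\frac{\pi e\gamma}2\Big)^{\nu/2}.
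\]
Since $n\le\nu/\alpha$ and $\Lambda$ is bounded, this is $o(1)$ for a small $\gamma$ depending only on $\alpha$. Comparison with equ.~(\ref{Glower}) gives, at regular $\beta$,
\[
(1-t)^2\,y(1-y)\le16p^{-2}m\delta+(1-\gamma)^m+o(1).
\]
Here $\delta=o(1)$ and $m$ is arbitrary, so
\begin{equation}
y(1-y)=o(1)\qquad\text{uniformly over regular }\beta .
\label{gap}
\end{equation}

For large $d$, then, $\lim_Ly$ avoids the interval $(\eta,1-\eta)$ at every regular coupling with $\alpha'\le a\le1-\alpha'$. It is non-decreasing, and by equ.~(\ref{cases}) it lies below this interval for $a\le a_*-\eta$ and above it for $a\ge a_*+\eta$. It must jump across at a single coupling $\beta_c$. Monotonicity extends the two bounds to all regular $\beta>0$, which proves (i) and (ii).

It remains to use duality. Since $\log_2(1+e^{-2\beta})=1-a$, Wegner's relations \cite{wegner,johnston} are linear in our variables. With the prefactors restored they read
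\begin{align}
W(a)&=(a-\tfrac12)N+W(1-a)+O(N/L)&&(d=2n,\ h=0),\label{dual0}\\
W(a,b)&=(a+b-1)N+W(1-b,1-a)&&(d=2n-1,\ h>0).\label{dualh}
\end{align}
The second is exact on a finite torus. Indeed, $2^W$ is the sum of $\prod t_e$ over sets of cells taken together with their boundary faces, and the low temperature expansion is the same sum on the dual lattice. Also, equs.~(\ref{ydef}) and (\ref{fk}) give $\partial_aW=Ny$ and $\partial_bW=N_sy'$.

In zero field, equ.~(\ref{dual0}) gives $y(a)+y(1-a)=1$ for the limits at regular couplings. By monotonicity $y\le1/2$ for $a<1/2$ and $y\ge1/2$ for $a>1/2$. The jump is therefore at $a=1/2$, which is $\beta_{sd}$.

For $d=2n-1$ and $h\ge\beta_{sd}+\alpha$ we have $a_*=1-b$, and after decreasing $\eta$ we may assume $a_*+2\eta\le1/2$. Then $y=y'+o(1)$ for $|a-a_*|\le\eta$, by equ.~(\ref{cases}). If $a_*-\eta\le a<a_*$, both dual couplings exceed the original ones, and equ.~(\ref{dualh}) gives
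\[
y(a,b)=1-y'(1-b,1-a)\le1-y'(a,b).
\]
Hence $y\le1/2+o(1)$. In the same way $y\ge1/2-o(1)$ if $a_*<a\le a_*+\eta$. The jump is therefore at $a+b=1$, which is the line $\tanh\beta=e^{-2h}$. This completes the proof.

In $M_{2n,n}$ the two values of $u$ at $\beta_{sd}$ thus tend to $\sqrt2-1$ and $1$ as $n\to\infty$. On the self-dual line of $M_{2n-1,n}$ the magnetization jumps together with the energy, from about $\tanh h$ to about $1$, as expected of a transition between confined and Higgs regimes. The jump is also seen in Wilson surfaces. If a closed surface bounds $V$ cells, its expectation is $\Gamma=\E\prod_c(2\omega_c/p-1)$, with the product over those cells. Applying equ.~(\ref{cond}) to one factor at a time gives $|\Gamma-t^V|\le V(2/p)^{V-1}y$, while $1-\Gamma\le V(1-\langle U_c\rangle)\le V(1-y)$. For fixed $V$ and large $d$, $\Gamma$ therefore jumps at $\beta_c$ from approximately the volume law value $(\tanh\beta_c)^V$ to approximately $1$.

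Two questions are left open. We have not shown that the asymptotic scaling of large Wilson surfaces, at fixed $d$, changes from a volume law to an area law at $\beta_c$. Nor have we computed $d_0$, and the value given by this proof would be very large, because the influence inequality gains only a factor $\ln d$. The inequalities (\ref{entropy}) and (\ref{ir}) hold as they stand for the self-dual $\mathbb{Z}_2$ gerbe theories in $5d$ and $6d$, but the order of the transition in those two models is not decided here.

\end{document}
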